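\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
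\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Stein degree of Frobenius split pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Stein degree of boundary components and log canonical centers of globally $F$-split pairs, in every dimension and over every $F$-finite field. For log canonical centers the bound depends only on the dimension. This answers the $F$-split case of a question of Birkar \cite{birkar-survey}. Along the way we construct fibrations with bounded fibers, without using the minimal model program.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Stein factorization of boundary divisors on log Calabi--Yau pairs in positive characteristic.

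A proper surjective morphism $S\to Z$ of normal varieties is the composite of a morphism with connected fibers and a finite morphism. The degree of the latter is the \emph{Stein degree} of $S$ over $Z$. It depends only on the generic fiber, so for a variety $S$ over a field $k_0$ we write $\sdeg(S/k_0)$ for the degree of the algebraic closure of $k_0$ in $k_0(S)$. This number bounds the number of geometric components of $S$, and it also records inseparability.

Suppose that $(X,B)$ is a projective log canonical pair with $K_X+B\sim_\bQ 0$ and $H^0(X,\cO_X)=k_0$, and that $S$ is a component of $B$ with coefficient at least $t>0$. If $X$ is a curve, taking degrees gives $\sdeg(S/k_0)\le 2/t$. If $(X,B)$ is a form of a toric pair, then $B$ can have arbitrarily many geometric components, but their Galois orbits are bounded by Minkowski's theorem on finite subgroups of $\mathrm{GL}_d(\bZ)$. One expects a bound in terms of $d=\dim X$ and $t$ in general.

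In characteristic zero this is known. Birkar \cite{birkar-moduli} bounded the Stein degree of log canonical centers, as an input to his construction of moduli of stable minimal models, and conjectured the statement for arbitrary $t$. Birkar and Qu proved the conjecture in \cite{BQ1,BQ2}, and the case of $\bQ$-pairs over a field was also obtained in \cite{openai}. The arguments of Birkar and Qu rest on the minimal model program, on bounded complements and on the boundedness of Fano varieties. In \cite{birkar-survey} Birkar asks whether the conjecture holds in characteristic $p$. The best result we know of is due to Jiang \cite{jiang}, who proves it for threefolds fibered over a curve, when $p$ is large in terms of $t$.

We treat all dimensions and all primes, under a Frobenius splitting assumption. Let $k_0$ be an $F$-finite field of characteristic $p$, for example the function field of a variety over a perfect field.

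\begin{theoremnn}[Theorem \ref{thm:main} and Corollary \ref{cor:maximal}]
Let $X$ be a normal projective variety of dimension $d$ with $H^0(X,\cO_X)=k_0$, and let $(X,B)$ be a globally $F$-split pair. Let $S$ be a prime divisor on $X$ or, if $K_X+B$ is $\bR$-Cartier, over $X$.
\begin{enumerate}
\item If $S$ has log discrepancy $0$, then $\sdeg(S/k_0)$ is bounded in terms of $d$.
\item If $S$ has log discrepancy at most $1-t$, with $t>0$, then $\sdeg(S/k_0)$ is bounded in terms of $d$, $t$ and $p$.
\end{enumerate}
In particular, these bounds hold for all log Calabi--Yau pairs of maximal intersection whose index is prime to $p$.
\end{theoremnn}

Globally $F$-split pairs are the Frobenius-theoretic counterpart of pairs of log Calabi--Yau type \cite{SS}. The theorem falls short of a full answer to Birkar's question in two ways. A log Calabi--Yau pair need not be $F$-split, so our result does not contain Jiang's. Moreover, the bound in (2) depends on $p$.

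The proof is an induction on the dimension, with two ingredients. The first (Proposition \ref{prop:fibration}) takes the place of a Mori fiber space: we find a rational fibration that is compatible with the splitting and has fibers of bounded degree. The fibers are base loci of sections with high multiplicity at the generic point. This way of producing fibrations is known in characteristic zero from \cite{EKL,HK,AI}, and the use of leading exponents to measure it is in the spirit of \cite{LM,FL}. The Cartier operator turns asymptotic information on jets into sections of bounded degree, an idea that appears in \cite{MS}. The second ingredient (Proposition \ref{prop:monomial}) shows that the valuation of $S$ is monomial in coordinates of bounded degree. It is related to the study of Frobenius on valuation rings in \cite{DS,canton}. Neither part uses resolution of singularities.

\subsection*{Conventions}

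Throughout, $k$ is a perfect field of characteristic $p$ and $q>1$ is a power of $p$. The letter $Q$ stands for a power $q^n$. A \emph{function field} is a finitely generated extension of $k$, and its \emph{dimension} is its transcendence degree. Subfields are assumed to contain $k$. Divisorial valuations have value group $\bZ$, and $\sdeg(v/k)$ is the degree of the algebraic closure of $k$ in the residue field $\kappa(v)$.

We write $\ee_i$ for the basis vectors of $\bN^r$, and set $\one=\sum \ee_i$ and $|b|=\sum b_i$.

A pair $(X,B)$ with $B\ge 0$ is \emph{globally $F$-split} if, for some $q$, the map from $\cO_X$ to the pushforward of $\cO_X(\lceil (q-1)B\rceil)$ along the $q$-power Frobenius splits. This is called ``globally sharply $F$-split'' in \cite{SS}.

\section{Preliminaries}

\subsection{Splittings and log discrepancies}\label{sec:splittings}

We recall the dictionary between $q^{-1}$-linear maps and boundaries, referring to \cite{BS} for more details. Let $F$ be a function field of dimension $d$.

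An additive map $\varphi\colon F\to F$ is \emph{$q^{-1}$-linear} if $\varphi(g^qf)=g\varphi(f)$ for all $f,g$. It is a \emph{splitting of level $q$} if moreover $\varphi(1)=1$. A $p$-basis $x=(x_1,\dots,x_d)$ of $F$ defines the splitting
$$
\varphi_x\Big(\sum_{0\le a_i<q} g_a^q x^a\Big)=g_0 ,
$$
and every non-zero $q^{-1}$-linear map is of the form $\varphi=\varphi_x(u\,\cdot)$ with $u\in F^\times$.

The map $\varphi_x$ is the iterated Cartier operator, written in the basis $\dlog x=\bigwedge dx_i/x_i$. Hence, if $f$ is another $p$-basis and $\dlog f=J\dlog x$, then $\varphi_f=\varphi_x(J^{1-q}\,\cdot)$. It follows that $\sigma_\varphi=u\,(\dlog x)^{1-q}$ does not depend on $x$. On a normal model $Y$ of $F$ we set $B_\varphi=\operatorname{div}(\sigma_\varphi)/(q-1)$, so that $K_Y+B_\varphi\sim_\bQ0$.

For a divisorial valuation $v$, define $A_\varphi(v)$ by
\begin{equation}\label{eq:A}
(q-1)A_\varphi(v)=\sup\{v(f)-q\,v(\varphi(f)) : \varphi(f)\ne0\},
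\end{equation}
compare \cite{canton}. Note that
\begin{equation}\label{eq:twist}
A_{\varphi(u\,\cdot)}(v)=A_\varphi(v)-v(u)/(q-1).
\end{equation}
Call $x$ \emph{adapted} to $v$ if $x_1$ is a uniformizer and $x_2,\dots,x_d$ lift a $p$-basis of $\kappa(v)$. In this case the monomials $x^a$ with $0\le a_i<q$ are \emph{orthogonal} over $F^q$, meaning that the value of a linear combination is the least value of its terms. Thus $A_{\varphi_x}(v)=0$, and \eqref{eq:twist} shows that $A_\varphi(v)$ is the log discrepancy of $v$ with respect to $(Y,B_\varphi)$.

From \eqref{eq:A} we see that $(q-1)A_\varphi(v)$ is an integer, that $\varphi(\cO_v)\subseteq \cO_v$ if and only if $A_\varphi(v)\le1$, and that $A_\varphi(v)\ge0$ if $\varphi$ is a splitting.

We write $\ini(f)$ for the initial form of $f\in F^\times$ in the graded ring $\operatorname{gr}_vF$, and $\widetilde F=\kappa(v)(\ini x_1)$ for the fraction field of this ring. It is a function field of dimension $d$.

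\begin{lemma}\label{lemma:certificate}
For every $p$-basis $f$ of $F$, the number $A_{\varphi_f}(v)$ is a non-negative integer. If it is zero, then $\ini(f_1),\dots,\ini(f_d)$ are algebraically independent over $k$.
\end{lemma}

\begin{proof}
Let $x$ be adapted to $v$. By \eqref{eq:twist} we have $A_{\varphi_f}(v)=v(J)$, where $J=\det(x_j\partial_jf_i/f_i)$. By orthogonality, the derivations $x_j\partial_j$ do not decrease $v$, and they induce the corresponding derivations of $\widetilde F$. So $v(J)\ge 0$, and the residue of $J$ is the logarithmic Jacobian of the $\ini(f_i)$.
\end{proof}

\subsection{Linear series}

Fix a splitting $\varphi$ of $F$ of level $q$.

\begin{definition}
A \emph{series} in $F$ is a sequence $R=(R_m)_{m\ge1}$ of finite-dimensional $k$-subspaces of $F$ such that $R_mR_{m'}\subseteq R_{m+m'}$, such that $R_m\neq0$ for $m\gg0$, and such that every element of $F$ is a ratio of two elements of some $R_m$. It is \emph{stable} if $\varphi(R_{qm})\subseteq R_m$ for all $m$. It is \emph{spanning} if $R_Q$ spans $F$ over $F^Q$ for $Q\gg0$.

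A subfield $E\subseteq F$ is \emph{stable} if $\varphi(E)\subseteq E$.
\end{definition}

The $a$-th \emph{Veronese} of $R$ is $(R_{am})_m$. If $0\neq s\in R_1$, we can \emph{rescale} $R$ to $(s^{-m}R_m)_m$, so that $1\in R_1$. Both operations preserve stability.

In the induction we will not have projective models on which $B_\varphi$ is effective, and we use the following weaker notion instead.

\begin{definition}
The splitting $\varphi$ is \emph{global} if there are a normal projective model $Y$ of $F$ and a set $\cP$, consisting of all but finitely many prime divisors of $Y$, with the following properties.
\begin{enumerate}
\item We have $A_\varphi(\ord_P)\le1$ for all $P\in\cP$.
\item For every divisor $D$ on $Y$ and every divisorial valuation $v$, there is a constant $C$ such that, for all $m$, we have $v\ge -Cm$ on
$$
R_m(D)=\{s\in F : \ord_P(s)\ge -m\mult_PD \text{ for all } P\in\cP\}.
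$$
\end{enumerate}
\end{definition}

By (2) there is a divisor $H$ with $R_m(D)\subseteq H^0(Y,mH)$ for all $m$. If $D$ is ample, then $R(D)$ is a series, and it is stable by (1). We are free to replace $Y$ by a higher model, and to add to $\cP$ a divisor with $A_\varphi\le1$.

\begin{example}\label{ex:global}
If $\varphi$ preserves the structure sheaf of a normal projective model $Y$, then it is global, with $\cP$ the set of all prime divisors of $Y$.
\end{example}

\begin{lemma}\label{lemma:subfield}
Let $E\subseteq F$ be a stable subfield. If a divisorial valuation $v$ is non-trivial on $E$, then $v|_E$ is a multiple of a divisorial valuation $v_E$, and $A_{\varphi|_E}(v_E)\le A_\varphi(v)$. If $\varphi$ is global, then so is $\varphi|_E$.
\end{lemma}

\begin{proof}
The restriction is divisorial by Abhyankar's inequality, and the bound on $A_{\varphi|_E}$ follows from \eqref{eq:A}.

For the last claim, we may assume that $Y$ maps to a normal projective model $Z$ of $E$. Let $\cP_E$ be the set of non-trivial restrictions of elements of $\cP$. By generic flatness, only finitely many prime divisors of $Y$ have image of codimension at least two. So, after blowing up $Z$ and $Y$, the set $\cP_E$ consists of prime divisors of $Z$. It contains all but finitely many of them, because each prime divisor of $Z$ is dominated by one of $Y$.

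Property (1) follows from the first claim. Each element of $\cP_E$ comes from finitely many elements of $\cP$. Therefore, for every divisor $D'$ on $Z$ there is a divisor $D$ on $Y$ with $R_m(D')\subseteq R_m(D)$ for all $m$. Since divisorial valuations of $E$ extend to $F$, up to a multiple, property (2) follows.
\end{proof}

\subsection{Leading exponents}

Let $R$ be a series in $F$, and let $E\subseteq F$ be a subfield of dimension $r$ with a separating transcendence basis $z_1,\dots,z_r$. Taylor expansion is the $k$-algebra homomorphism
$$
\tau\colon E\to E[[\xi_1,\dots,\xi_r]],\qquad \tau(g)=\sum_b \partial^{(b)}(g)\,\xi^b,
$$
where the $\partial^{(b)}$ are the Hasse derivatives, so that $\tau(z_i)=z_i+\xi_i$. The map $s\otimes g\mapsto s\tau(g)$ identifies $F[[\xi]]$ with the completion of $F\otimes_kE$ at the kernel of the multiplication map. Let $T_m\subseteq F[[\xi]]$ be the image of $R_m\otimes_kE$.

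We order $\bN^r$ first by $|b|$ and then lexicographically. The \emph{leading exponent} of a power series is the smallest exponent that occurs in it. Set
\begin{align*}
W^E_{m,b}&=\{c\in F : T_m \text{ contains an element } c\,\xi^b+\text{higher terms}\},\\
\Lambda^E_m&=\{b\in \bN^r : W^E_{m,b}\ne0\}.
\end{align*}
When $E=F$ we omit the superscript.

\begin{lemma}\label{lemma:rules}
The following statements hold.
\begin{enumerate}
\item $W^E_{m,b}$ is an $E$-subspace of $W^E_{m,0}=ER_m$, and $W^E_{m,b}W^E_{m',b'}\subseteq W^E_{m+m',b+b'}$.
\item If $\binom{b}{b'}\neq0$ in $k$, then $W^E_{m,b}\subseteq W^E_{m,b'}$. In particular, $b\in\Lambda^E_m$ implies $b_i\ee_i\in\Lambda^E_m$.
\item If $R$ is stable, then $\varphi^n\big(W^E_{Qm,\,Qb+(Q-1)\one}\big)\subseteq W^E_{m,b}$, where $Q=q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), note that $T_m$ is preserved by the Hasse derivatives with respect to $\xi$, since they send $\tau(g)$ to $\tau(\partial^{(a)}g)$. Now apply the derivative of order $b-b'$.

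For (3), consider the additive map
$$
\Phi\Big(\sum_b c_b\xi^b\Big)=\sum_b\varphi^n(c_{Qb+(Q-1)\one})\,\xi^b.
$$
Write $g\in E$ as $\sum_{0\le a_i<Q}g_a^Qz^a$, so that $\tau(g)=\sum\tau(g_a)^Q(z+\xi)^a$. Exponents congruent to $(Q-1)\one$ modulo $Q$ occur only in the term with $a=(Q-1)\one$. Therefore
$$
\Phi(s\tau(g))=\varphi^n(s)\,\tau(g_{(Q-1)\one}),
$$
and $\Phi(T_{Qm})\subseteq T_m$. The claim follows because $b\mapsto Qb+(Q-1)\one$ preserves the order.
\end{proof}

Observe that part (3) does not require $E$ to be stable.

\begin{definition}
The \emph{widths} of $R$ along $E$ are
$$
w_i^E=\sup\{b_i/m : m\ge1,\ b\in\Lambda^E_m\},\qquad i=1,\dots,r.
$$
\end{definition}

We allow the value $\infty$. If $z_i=s/s'$ with $s,s'\in R_m$, then $s'\tau(z_i)-s=s'\xi_i$. So $\ee_i\in\Lambda^E_m$ for $m\gg0$, and the widths are positive. Passing to the $a$-th Veronese multiplies them by $a$, and rescaling does not change the sets $\Lambda^E_m$.

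\begin{lemma}\label{lemma:simplex}
Let $0<w'_i<w^E_i$ be real numbers. For $m\gg0$, the set $\Lambda^E_m$ contains all $b$ with $\sum b_i/w_i'\le m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:rules} there are integers $m_0$ and $a_i>m_0w_i'$ with $a_i\ee_i\in\Lambda^E_{m_0}$. Divide $b_i$ by $a_i$, and use the vectors $\ee_i$ for the remainders. This shows that $b\in\Lambda^E_{m'}$ for some $m'\le\theta m+C$, where $\theta<1$ and $C$ do not depend on $b$ and $m$. For $m\gg0$ we also have $0\in\Lambda^E_{m-m'}$.
\end{proof}

\begin{lemma}\label{lemma:spanning}
If $w_i>d$ for all $i$, then $R$ is spanning. If $R$ is spanning, then $w_i\ge1$ for all $i$.
\end{lemma}

\begin{proof}
The space $R_Q$ spans $F$ over $F^Q$ exactly when $T_Q$ surjects onto
$$
F\otimes_{F^Q}F=F[\xi]/(\xi_1^Q,\dots,\xi_d^Q).
$$
This is the case if $\Lambda_Q$ contains $\{0,\dots,Q-1\}^d$, so the first claim follows from Lemma \ref{lemma:simplex}. Conversely, a preimage of $\xi_i^{Q-1}$ has leading exponent $(Q-1)\ee_i$.
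\end{proof}

The next lemma is our source of sections of bounded degree.

\begin{lemma}\label{lemma:rounding}
If $R$ is stable and spanning, then $\Lambda^E_2$ contains all $b$ with $\sum(b_i+1)/w_i^E<1$.
\end{lemma}

\begin{proof}
For $Q\gg0$, Lemma \ref{lemma:simplex} gives a non-zero $c\in W^E_{Q,\,Qb+(Q-1)\one}$. Since $R_Q$ spans $F$ over $F^Q$, there is $g\in R_Q$ with $\varphi^n(cg)\ne0$. This element lies in $W^E_{2,b}$ by Lemma \ref{lemma:rules}.
\end{proof}

\subsection{Hilbert functions}

We deduce that a stable spanning series reaches its asymptotic rate of growth in bounded degree.

\begin{proposition}\label{prop:hilbert}
Let $d\ge1$, and let $R$ be a stable spanning series in a function field $F$ of dimension $\rho\le d$. Then for all $j\ge1$ we have
$$
(16d)^{-d}j^\rho\le\frac{\dim_k R_{8dj}}{\dim_k R_{8d}}\le(16d)^dj^\rho .
$$
\end{proposition}

\begin{proof}
Let $k'$ be the algebraic closure of $k$ in $F$. Set $R'_m=k'R_m$, and let $R_m''$ be the largest $k'$-subspace of $R_m$. There is $c\neq0$ with $k'c\subseteq R_{m_0}$ for some $m_0$, and then $cR'_m\subseteq R''_{m+m_0}$. Hence $R'$ and $R''$ are stable series over $k'$ with the same widths $w_i$. These are at least $1$, because $R'$ is spanning.

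The noetherian ring $F\otimes_{k'}F$ is a domain, so it embeds in $F[[\xi]]$. For a series over $k'$, the dimension in degree $m$ is therefore the cardinality of $\Lambda_m$.

The $4d$-th Veronese of $R''$ is spanning by Lemma \ref{lemma:spanning}. By Lemma \ref{lemma:rounding}, every $b$ with $b_i\le w_i+1$ for all $i$ is a leading exponent of $R''$ in degree $8d$. In particular the $w_i$ are finite. Set $w=[k':k]\prod w_i$. Taking sums of $j$ exponents gives the first inequality in
$$
wj^\rho\le\dim_kR_{8dj}\le[k':k]\prod_i(8djw_i+1)\le(16d)^dwj^\rho,
$$
and the second one comes from $R\subseteq R'$. The proposition follows.
\end{proof}

\section{Fibrations with bounded fibers}

This section is devoted to the following statement.

\begin{proposition}\label{prop:fibration}
For $d\ge 1$ and $t>0$ there is a constant $C=C(d,t)$ with the following property. Let $F$ be a function field of dimension $d$ in which $k$ is algebraically closed. Let $\varphi$ be a global splitting of $F$, and assume that $A_\varphi(v)\le1-t$ for some divisorial valuation $v$.

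Then there are a stable spanning series $R$ and a stable subfield $E$, algebraically closed in $F$ and of dimension $r<d$, such that
$$
\dim_E ER_m\le Cm^{d-r}\qquad\text{for all } m\ge1.
$$
\end{proposition}

\begin{remark}
The constant depends neither on $p$ nor on the level of $\varphi$. One cannot in general take $E=k$, as is shown by the product of $\mathbb{P}^1$ with an ordinary abelian variety that has only polarizations of very large degree.
\end{remark}

We begin by choosing the series. This is the only place where the valuation $v$ is used.

\begin{lemma}\label{lemma:choice}
In the situation of Proposition \ref{prop:fibration}, there is a stable spanning series $R$ with $1\in R_1$, such that
$$
8d\le\min_iw_i\le8d+2(d+1)/t,
$$
and such that $a\ee_i\in\Lambda_1$ for all integers $0\le a\le w_i/4$.
\end{lemma}

\begin{proof}
We may assume that $v=\ord_S$ with $S\in\cP$. Let $D$ be ample on $Y$, and let $\gamma$ be the supremum of $v(s)/m$ over all $m$ and all non-zero $s\in R_m(D)$. It is finite and larger than $-\mult_SD$. Let $j$ be the integer with $j<\gamma\le j+1$, and let $D'$ be obtained from $D$ by changing the multiplicity of $S$ to $-j$. Then
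$$
R_m(D')=\{s\in R_m(D) : v(s)\ge jm\}.
$$
Choose a non-zero $s_0\in R_{m_0}(D)$ with $v(s_0)>jm_0$. Multiplication by a large power of $s_0$ sends any given $R_m(D)$ into $R(D')$. Hence $R(D')$ is a series, and it is stable.

We claim that its least width is at most $(d+1)/t$. Suppose that all its widths exceed $\lambda$. By Lemma \ref{lemma:simplex}, for $m\gg0$ the space $R_m(D')$ generates the jets of order $\ell=\lfloor\lambda m\rfloor$ at the generic point. Let $U$ be the smooth locus of $Y$, with the divisors outside $\cP$ removed. On $U$, the bundle of $\ell$-jets of $\cO(mD')$ has rank $N=\binom{\ell+d}{d}$ and determinant $\cO(NmD')\otimes\omega_U^{M}$, where $M=N\ell/(d+1)$. Taking $N$ sections with independent jets, we get a non-zero section of this determinant.

Raise this section to the power $q-1$ and multiply by $\sigma_\varphi^M$. Since $B_\varphi\ge tS$ on $U$, the result is a non-zero $s\in R_{(q-1)Nm}(D')$ with $v(s)\ge(q-1)(Nmj+tM)$. Thus
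$$
j+\frac{t\ell}{(d+1)m}\le\gamma\le j+1,
$$
and letting $m$ grow we find $\lambda\le(d+1)/t$.

Now take the first Veronese of $R(D')$ whose widths are all at least $4d$. Its least width is at most $4d+(d+1)/t$, and it is spanning. By Lemma \ref{lemma:rounding} it has $a\ee_i\in\Lambda_2$ for $0\le a\le w_i/2$. Its second Veronese, rescaled, has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibration}]
We use the series of Lemma \ref{lemma:choice}. It is enough to show that every sequence of data $(k,F,\varphi,R)$, with $d$ and $t$ fixed, has a subsequence along which $E$ exists and $C$ can be chosen uniformly. We suppress the index of the sequence. In what follows, ``bounded'' means bounded along the sequence, and we discard finitely many terms whenever needed.

After passing to a subsequence, there is a set $I\subseteq\{1,\dots,d\}$ such that $w_i\to\infty$ for $i\in I$, and $w_i$ is bounded for $i\notin I$. Set $r=|I|$ and $e=d-r$. By Lemma \ref{lemma:choice} we have $e\ge1$. If $r=0$, then $\dim R_m\le\prod(mw_i+1)$ and we can take $E=k$. So assume $r\ge1$.

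Choose a smooth affine model $U=\Spec\cA$ of $F$ such that $\cA$ contains all the $R_m$, and such that the chosen $z_i$ are \'etale coordinates on $U$. Let $\Omega$ be an algebraic closure of $F$, let $x\in U(\Omega)$ be the tautological point, and let $(\cO,\fm)$ be the local ring of $U_\Omega$ at $x$. Its graded ring is $\Omega[\xi]$. Denote by $H(m,a)$ the dimension of the image of $R_m\otimes_k\Omega$ in $\cO/\fm^a$. This is the number of $b\in\Lambda_m$ with $|b|<a$. Therefore, for $a\ge1$ we have
\begin{equation}\label{eq:upper}
H(m,a)\le a^d\qquad\text{and}\qquad H(m,a)\le C_1m^ea^r
\end{equation}
with $C_1$ bounded, and
\begin{equation}\label{eq:lower}
H(d,a)\ge a^r/r!\qquad\text{for } a\le\min_{i\in I}w_i/4.
\end{equation}

\subsection*{The base loci}
For an integer $\lambda\ge1$, let $J_\lambda\subseteq\cA\otimes_kF$ be the ideal generated by all $f\in R_m\otimes_kF$ with $\ord_xf\ge\lambda m$, for all $m\ge1$. Let $Z_\lambda\subseteq U_\Omega$ be its zero locus.

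For fixed $\lambda$, Lemma \ref{lemma:choice} shows that $J_\lambda$ contains elements with leading exponents $\lambda\ee_i$ for $i\in I$. Together with the $\xi_j$ for $j\notin I$, they generate an ideal of colength at most $\lambda^r$ in $\cO$. In particular $\dim_xZ_\lambda\le e$.

We claim that $\dim_xZ_\lambda=e$ once $\lambda$ exceeds a bounded number. Suppose that $\lambda>d$ and that $J_\lambda\cO$ has height at least $r+1$. Raising generators to a common degree $m_0$ and taking general combinations, we find $s_0,\dots,s_r\in R_{m_0}\otimes\Omega$, of order at least $\lambda m_0$ at $x$, that generate an ideal of height $r+1$. Since $R_1\otimes\Omega$ surjects onto $\cO/\fm^2$, there are $y_1,\dots,y_{e-1}\in R_1\otimes\Omega$, forming part of a regular system of parameters, such that the ideal $(s,y)$ is $\fm$-primary. For the same reason, some $R_{m_1}\otimes\Omega$ surjects onto $\cO/(s,y)$.

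Let $M=m_0j$ with $M\ge m_1$. The quotient of $\cO$ by all the $s_i^j$ and $y_l^M$ is spanned by the spaces $R_{m_1}s^\alpha y^\beta$ with $\alpha_i<j$ and $\beta_l<M$. These lie in $R_{(d+1)M}\otimes\Omega$, which therefore surjects onto $\cO/(\fm^{\lambda M},y_1^M,\dots,y_{e-1}^M)$. Counting monomials and using \eqref{eq:upper}, we get
$$
M^{e-1}\Big(\frac{(\lambda-d)M}{d}\Big)^{r+1}\le C_1\big((d+1)M\big)^e(\lambda M)^r.
$$
The powers of $M$ cancel, so $\lambda$ is bounded. This proves the claim.

Fix $\lambda$ such that $\dim_xZ_\lambda=e$, and set $\nu=\lambda^r$. Let $V$ be a component of $Z_\lambda$ of dimension $e$ through $x$, with ideal $I_V$. We will show that $V$ is a fiber of the required fibration.

\subsection*{Differentiating along $V$}
We adapt the differentiation lemma of \cite{EKL}. In characteristic $p$ this requires a bound on inseparability.

Let $\cO_0$ be the local ring of $F\otimes_kF$ at the diagonal. Let $\fp\subseteq\cO_0$ be the prime below $I_V$, and let $L$ be its residue field. The ring $\cO_0$ is an $F$-algebra in two ways. For either structure, $\cO_0\otimes_F\Omega$ is a regular local ring with graded ring $\Omega[\xi]$, and $(\cO_0/\fp)\otimes_F\Omega$ is equidimensional of dimension $e$. Since $\fp\supseteq J_\lambda$, the $\xi_j$ with $j\notin I$ form a system of parameters of the latter ring, of colength at most $\nu$. By the associativity formula for multiplicities,
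\begin{equation}\label{eq:length}
\begin{gathered}
\text{for both embeddings } F\subseteq L,\\
\text{the local rings of } L\otimes_F\Omega \text{ have length at most }\nu.
\end{gathered}
\end{equation}
We deduce that, for $f\in R_m\otimes_kF$ and $a\ge1$,
\begin{equation}\label{eq:diff}
\ord_xf\ge\lambda m+\nu a\quad\Longrightarrow\quad f\in\fp^a(\cO_0)_\fp .
\end{equation}
Indeed, the Hasse derivatives of $f$ of order less than $\nu a$ with respect to the second factor lie in $J_\lambda\subseteq\fp$. These operators are linear over the first factor. Extend scalars to $\Omega$ along the first factor, and localize at a prime $\fq$ above $\fp$. We obtain a local ring of a smooth variety over an algebraically closed field, so the vanishing of the derivatives implies $f\in\fq^{\nu a}$. By \eqref{eq:length}, the extension of $\fp$ contains $\fq^\nu$. Now \eqref{eq:diff} follows by faithful flatness.

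\subsection*{Construction of the subfield}
Set $\lambda'=(\nu+1)\lambda$. Since $V\subseteq Z_{\lambda'}$ and $\dim_xZ_{\lambda'}\le e$, the variety $V$ is a component of $Z_{\lambda'}$.

Let $y\in V(\Omega')$ be a generic point of $V$, where $\Omega'\supseteq\Omega$ is algebraically closed. As $x\in V$, the point $y$ is generic in $U$ over $k$. So there is a $k$-embedding $\iota\colon\Omega\to\Omega'$ with $\iota(x)=y$. By \eqref{eq:diff}, a generator of $J_{\lambda'}$ of degree $m$ has order at least $\lambda m$ at $y$, and hence vanishes on $\iota(Z_\lambda)$. Thus $\iota(Z_\lambda)\subseteq(Z_{\lambda'})_{\Omega'}$, and the latter coincides with $V_{\Omega'}$ near $y$. It follows that $V$ is the only $e$-dimensional component of $Z_\lambda$ through $x$, and that $\iota(V)=V_{\Omega'}$.

Let $E_0\subseteq\Omega$ be the field of definition of $V$. By uniqueness, $V$ is invariant under $\operatorname{Aut}(\Omega/F)$. For the second embedding $F\subseteq L$, let $L_i$ be the residue field of $L\otimes_FF^{1/p^i}$. If $L_i$ is not separable over $F^{1/p^i}$, then its base change to $F^{1/p^{i+1}}$ has length at least $p$. These lengths multiply, so by \eqref{eq:length} there is $h\ge 0$ with $p^h\le\nu$ such that $L_h$ is separable over $F^{1/p^h}$. Then $V$ is defined over $F^{1/p^h}$, which means that $E_0^{p^h}\subseteq F$. We define $E$ to be the algebraic closure of $E_0^{p^h}$ in $F$.

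Since $\iota(V)=V_{\Omega'}$, the embedding $\iota$ is the identity on $E_0$. Hence $x$, like $y$, is a generic point of $V$ over $E_0$. This shows that $E$ has dimension $d-e=r$.

Let $\fd$ be the kernel of the multiplication map $\cA\otimes_kE\to F$. It contains $I_V\cap(\cA\otimes E)$, and the two primes are equal because both have quotients of dimension $e$. The ideal $I_V$ is generated by elements of $\cA\otimes E_0$, whose $p^h$-th powers lie in $\fd$. The local ring $\cO_V$ of $U_\Omega$ along $V$ is regular of dimension $r$, so
\begin{equation}\label{eq:nilpotent}
I_V^{r\nu}\cO_V\subseteq\fd\,\cO_V.
\end{equation}

Let $H_E(m,a)$ be the dimension over $E$ of the image of $R_m\otimes_kE$ in $(\cA\otimes E)_\fd/\fd^a$, so that
$$
H_E(m,a)=\sum_{|b|<a}\dim_EW^E_{m,b}.
$$
We claim that
\begin{equation}\label{eq:compare}
H(m,a)\le H_E(m,a)\le H(m,\lambda m+r\nu^2a).
\end{equation}
The first inequality holds because $(\cA\otimes E)_\fd\to\cO$ is a local homomorphism. For the second, consider the localization map
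$$
\big((\cA\otimes E)_\fd/\fd^a\big)\otimes_E\Omega\longrightarrow\cO_V/\fd^a\cO_V.
$$
Its source is filtered by copies of $F\otimes_E\Omega$. This ring has a single associated prime, because $E$ is algebraically closed in $F$, and this prime corresponds to $V$. So the map is injective. By \eqref{eq:diff} and \eqref{eq:nilpotent}, every element of $R_m\otimes\Omega$ of order at least $\lambda m+r\nu^2a$ at $x$ is zero in the target. This proves \eqref{eq:compare}.

\subsection*{Stability of the subfield}
By \eqref{eq:compare} and \eqref{eq:upper}, there is a bounded integer $N\ge 1$ with $\dim_EER_d=H_E(d,1)\le N$. Combining \eqref{eq:lower} and \eqref{eq:compare}, for every fixed $a$ and every $i$ we eventually have
$$
a^r/r!\le H_E(d,a)\le N\,(dw_i^E+1)\,a^{r-1}.
$$
Hence all the widths $w_i^E$ tend to infinity. By Lemma \ref{lemma:rounding}, we may assume that
\begin{equation}\label{eq:box}
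\{0,\dots,N^2\}^r\subseteq\Lambda_2^E.
\end{equation}

Choose $\beta$ with $N\le\beta\le N^2$ such that $\binom{\beta}{i}\ne0$ in $k$ for $0\le i\le\beta$. If $p>N$ we can take $\beta=N$, and otherwise we let $\beta+1$ be the least power of $p$ that exceeds $N$. Pick a non-zero $c\in W^E_{2,\beta\one}$. By Lemma \ref{lemma:rules}(2), it lies in $W^E_{2,i\one}$ for all $i\le\beta$.

Let $g\in E$. Suppose that an element $c'$ lies in both $W^E_{2,i\one}$ and $W^E_{2,(i+1)\one}$. Then
$$
g\,c'^q=(gc')\,c'^{\,q-1}\in W^E_{2q,\,(qi+q-1)\one},
$$
and Lemma \ref{lemma:rules}(3) gives $\varphi(g)c'\in W^E_{2,i\one}$. By induction, $\varphi(g)^jc\in W^E_{2,i\one}$ whenever $i+j\le\beta$.

In particular the $N+1$ elements $c,\varphi(g)c,\dots,\varphi(g)^Nc$ lie in $ER_2\subseteq ER_d$ (note that $d\ge2$). They are therefore linearly dependent over $E$. So $\varphi(g)$ is algebraic over $E$, and belongs to $E$. This proves that $E$ is stable.

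\subsection*{The degree of the fibers}
By \eqref{eq:box}, every $b$ with $|b|\le m$ lies in $\Lambda^E_{2m}$. For such $b$, the space $W^E_{3m,b}$ contains a non-zero multiple of $ER_m$. Using \eqref{eq:compare} and \eqref{eq:upper}, we obtain
$$
\frac{m^r}{r!}\dim_EER_m\le H_E(3m,m+1)\le\big(3\lambda m+r\nu^2(m+1)\big)^d .
$$
This is the required bound.
\end{proof}

\section{Boundedness of the Stein degree}

To make use of Proposition \ref{prop:fibration}, we need to describe the valuation $v$ by functions of bounded degree.

\begin{proposition}\label{prop:monomial}
Let $F$ be a function field of dimension $d$ with a splitting $\varphi$ of level $q$, and let $R$ be a stable spanning series. Let $v$ be a divisorial valuation with $A_\varphi(v)<1$. Then there are ratios $f_1,\dots,f_d$ of elements of some $R_m$ whose initial forms are algebraically independent over $k$, with $m$ bounded in terms of $d$ and $q$. If $A_\varphi(v)=0$, then $m$ is bounded in terms of $d$ alone.
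\end{proposition}

\begin{proof}
By Lemmas \ref{lemma:spanning} and \ref{lemma:rounding}, after passing to the $8d$-th Veronese we have $0,\ee_1,\dots,\ee_d\in\Lambda_1$. After rescaling, we may thus assume that $R_1$ contains $1$ and a $p$-basis of $F$.

\subsection*{The case $A_\varphi(v)=0$}
We compare the Hilbert function of $R$ with that of its initial forms. Write $\varphi=\varphi_x(u\,\cdot)$ with $x$ adapted to $v$, so that $v(u)=0$, and set $\widetilde\varphi=\varphi_{\ini x}(\ini(u)\,\cdot)$. By orthogonality, $\widetilde\varphi(\ini f)$ equals $\ini\varphi(f)$ if $q\,v(\varphi(f))=v(f)$, and is zero otherwise. In particular $\widetilde\varphi$ is a splitting of $\widetilde F$.

Let $G_m\subseteq\widetilde F$ be the $k$-span of the initial forms of elements of $R_m$. Then $\dim G_m=\dim R_m$ and $\widetilde\varphi(G_{qm})\subseteq G_m$. Let $\rho(m)$ be the dimension of the field $k(G_m)$, which is non-decreasing in $m$. It suffices to show that if $\rho=\rho(m_0)<d$, then $\rho(M)>\rho$, where
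$$
m_1=dm_0+1,\qquad j=(16d)^{2d}+1,\qquad M=8djm_1.
$$

Suppose that $\rho(M)=\rho$. Let $G'_m$ be the subspace of elements of $G_m$ that are algebraic over $k(G_{m_0})$, and let $F'$ be the field generated by all the $G'_m$. Then $G'$ is a series in $F'$, and $G'_m=G_m$ for $m\le M$.

Choose a transcendence basis $y_1,\dots,y_\rho\in G_{m_0}$ of $F'$, and choose $m_2$ with $F'=k(y)\,G'_{m_2}$. The monomials $y^a$ with $0\le a_i<Q$ span $k(y)$ over $k(y)^Q$. Hence
\begin{equation}\label{eq:span}
F'=k(y)^Q\,G'_{Qm_1}\qquad\text{for } Q=q^n\ge m_2.
\end{equation}
It follows that $\widetilde\varphi^n(F')\subseteq k(y)\,G_{m_1}\subseteq F'$ for $n\gg0$. Since $\widetilde\varphi(g)=\widetilde\varphi^{n+1}(g^Q)$, the field $F'$ is stable, and so is the series $G'$. By \eqref{eq:span}, the $m_1$-th Veronese of $G'$ is spanning.

Now apply Proposition \ref{prop:hilbert} to the $m_1$-th Veroneses of $R$ and of $G'$. We get
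$$
(16d)^{-d}j^d\le\frac{\dim R_M}{\dim R_{8dm_1}}=\frac{\dim G'_M}{\dim G'_{8dm_1}}\le(16d)^dj^{\rho},
$$
which contradicts the choice of $j$.

\subsection*{The general case}
Fix $d$ and $q$, and suppose that there is a sequence of data for which the least possible $m$ tends to infinity. Let $\cF$ be a non-principal ultraproduct of the fields. It carries a splitting $\varphi$ of level $q$, and a valuation $v$ whose value group has least positive element $1$. Let $\cE\subseteq\cF$ be the subfield of elements that are represented by ratios of elements of $R_m$, for some $m$ independent of the index.

The formula $\varphi(s/s')=\varphi(ss'^{\,q-1})/s'$ shows that $\varphi(\cE)\subseteq\cE$. Moreover, $\cE$ contains a $p$-basis $x$ of $\cF$. If $f=\sum g_a^qx^a$ lies in $\cE$, then the $g_a$ solve the invertible linear system $\sum_ag_a\varphi(x^{a+b})=\varphi(fx^b)$, and so they lie in $\cE$. Therefore $[\cE:\cE^q]=N$, where $N=q^d$.

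We claim that $\cE$ has an orthogonal basis over $\cE^q$. For $g\in\cE^\times$, the map $\pi_g(f)=\varphi(f/g)^qg$ is an $\cE^q$-linear projection onto $\cE^qg$. By \eqref{eq:A} it satisfies $v(\pi_gf)\ge v(f)-q$. Choose a basis $g_1,\dots,g_N$ such that each $g_i$ is killed by $\pi_{g_1},\dots,\pi_{g_{i-1}}$. Applying these projections in turn, we find
$$
v\Big(\sum a_ig_i\Big)\le\min_i v(a_ig_i)+qN\qquad\text{for } a_i\in\cE^q.
$$
Let $g'$ be a basis obtained from $g$ by a matrix of determinant $1$. Some term in the expansion of the determinant has value at most $0$, so
$$
\sum v(g_i')\le\sum v(g_i)+qN^2.
$$
If $g'$ is not orthogonal, then adding to one of its elements a suitable combination of the others increases the left hand side by at least $1$. Starting from $g$, this can happen at most $qN^2$ times, and the claim follows.

Let $\Gamma$ and $\kappa$ be the value group and the residue field of $\cE$. By the claim, the extension $\cE/\cE^q$ has no defect, so $[\Gamma:p\Gamma][\kappa:\kappa^p]=p^d$. Choose $f_1,\dots,f_d\in\cE$ lifting a basis of $\Gamma/p\Gamma$ and a $p$-basis of $\kappa$. The monomials $f^a$ with $0\le a_i<q$ form an orthogonal basis of $\cE$ over $\cE^q$, and $f$ is a $p$-basis of $\cF$. We have
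$$
\varphi=\varphi_f(u\,\cdot)\qquad\text{with}\qquad u=\sum_{0\le a_i<q}\varphi(f^{-a})^qf^a,
$$
as one checks on the elements $f^{-a}$. The term of $u$ with $a=0$ is $1$, so $v(u)\le0$ by orthogonality.

These statements hold for almost all members of the sequence. For them, \eqref{eq:twist} gives $A_{\varphi_f}(v)\le A_\varphi(v)<1$. By Lemma \ref{lemma:certificate} the initial forms of the $f_i$ are algebraically independent. Since the $f_i$ have bounded degree, this is a contradiction.
\end{proof}

We can now bound the Stein degree over a perfect field.

\begin{theorem}\label{thm:perfect}
Let $F$ be a function field of dimension $d$ in which $k$ is algebraically closed, and let $\varphi$ be a global splitting of $F$ of level $q$. Let $v$ be a divisorial valuation. If $A_\varphi(v)<1$, then $\sdeg(v/k)$ is bounded in terms of $d$ and $q$. If $A_\varphi(v)=0$, it is bounded in terms of $d$.
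\end{theorem}

\begin{proof}
We prove both statements by induction on $d$, with ``bounded'' understood accordingly. Apply Proposition \ref{prop:fibration}, with $t=1/(q-1)$ in the first case and $t=1$ in the second. We obtain a series $R$, a subfield $E$ of dimension $r=d-e<d$, and a bounded constant $C$. Let $f_1,\dots,f_d$ and $m$ be given by Proposition \ref{prop:monomial}.

The subfield $\widetilde E\subseteq\widetilde F$ generated by the initial forms of elements of $E$ has dimension $r$. So we can choose $e$ of the $f_i$, say $y_1,\dots,y_e$, whose initial forms are algebraically independent over $\widetilde E$. Then the $y_i$ are algebraically independent over $E$, and the initial forms of elements of $E(y)$ generate the purely transcendental extension $\widetilde E(\ini y)$.

Let $\delta=[F:E(y)]$, and choose a basis of $F$ over $E(y)$ in some $R_{m_1}$. Multiply it by the monomials $y^a$ with $0\le a_i<j$, and clear denominators. This gives $\delta j^e$ elements of $R_{emj+m_1}$ that are linearly independent over $E$. Letting $j$ grow, we find $\delta\le C(em)^e$. Since linearly independent initial forms lift to linearly independent elements, we also have
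$$
[\widetilde F:\widetilde E(\ini y)]\le\delta.
$$

Let $k_1$ and $k_2$ be the algebraic closures of $k$ in $\widetilde E$ and in $\widetilde F$, so that $\sdeg(v/k)=[k_2:k]$. The perfect field $k_1$ is algebraically closed in $\widetilde E(\ini y)$, and hence $[k_2:k_1]\le\delta$. If $v$ is trivial on $E$, then $k_1=k$. Otherwise $[k_1:k]=\sdeg(v_E/k)$, which is bounded by Lemma \ref{lemma:subfield} and the inductive hypothesis.
\end{proof}

It remains to allow imperfect fields, and to remove the dependence on $q$. We write $a(S;X,B)$ for the log discrepancy, which is $1-\mult_SB$ when $S$ is a divisor on $X$.

\begin{theorem}\label{thm:main}
There are integers $N(d)$ and $N(d,t,p)$, for $0<t<1$, with the following property. Let $k_0$ be an $F$-finite field of characteristic $p$. Let $X$ be a normal projective variety of dimension $d$ with $H^0(X,\cO_X)=k_0$, and let $(X,B)$ be globally $F$-split. Let $S$ be a prime divisor on $X$ or, if $K_X+B$ is $\bR$-Cartier, over $X$.
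\begin{enumerate}
\item If $a(S;X,B)=0$, then $\sdeg(S/k_0)\le N(d)$.
\item If $a(S;X,B)\le1-t$, then $\sdeg(S/k_0)\le N(d,t,p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) set $t=1$. Let $F_0=k_0(X)$, and let $\varphi$ be a splitting of $F_0$ of level $q$ that maps $\cO_X(\lceil(q-1)B\rceil)$ to $\cO_X$. The dictionary of Section \ref{sec:splittings} holds over $F$-finite fields, using absolute $p$-bases (see \cite[Sections 4 and 7]{BS}). We have $B_\varphi\ge B$, so the valuation $v_0=\ord_S$ satisfies $A_\varphi(v_0)\le1-t$.

We first pass to the perfect closure $k$ of $k_0$. We have $\varphi(k_0)\subseteq H^0(X,\cO_X)=k_0$. Choose bases $(a_i)$ and $(a_i^*)$ of $k_0$ over $k_0^q$ with $\varphi(a_ia_j^*)=\delta_{ij}$. If $\sum a_if_i^q=0$ with $f_i\in F_0$, then applying $\varphi(a_j^*\,\cdot)$ gives $f_j=0$. So $F_0$ is separable over $k_0$. Since $k_0$ is algebraically closed in $F_0$, the ring $F=F_0\otimes_{k_0}k$ is a function field in which $k$ is algebraically closed.

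For $f\in F_0$, set
$$
\psi(f)=\sum_i\varphi(fa_i^*)\,a_i^{1/q}\in F.
$$
Expanding in the dual bases, we see that $\psi(1)=1$ and $\psi(af)=a^{1/q}\psi(f)$ for $a\in k_0$. Hence $\psi$ extends to a splitting of $F$, by $\psi(f\otimes a)=a^{1/q}\psi(f)$. It preserves $\cO_{X_k}$. A splitting of an integral variety also preserves the structure sheaf of the normalization \cite[Exercise 1.2.E(4)]{BK}, so $\psi$ is global by Example \ref{ex:global}.

Let $\pi$ be a uniformizer of $v_0$, and set $j=(q-1)(1-A_\varphi(v_0))$. This is an integer with $j\ge(q-1)t$, and $\varphi(\pi^{-j}\cO_{v_0})\subseteq\cO_{v_0}$. Thus both $\psi$ and $\theta=\psi(\pi^{-j}\,\cdot)$ preserve the one-dimensional local domain $\cO'=\cO_{v_0}\otimes_{k_0}k$. They also preserve its conductor $\fc$, by $q^{-1}$-linearity. For $Q\gg0$ we have $\pi^Q\in\fc$, so $\pi=\psi^n(\pi^Q)\in\fc$ and $1=\theta(\pi^j)\in\fc$. Therefore $\cO'$ is the ring of a divisorial valuation $v$ of $F$.

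Let $\epsilon=v(\pi)$. Since $A_\theta(v)\le1$, formula \eqref{eq:twist} gives
$$
0\le A_\psi(v)\le1-\epsilon t.
$$
In particular $\epsilon\le1/t$. Let $k_S$ be the algebraic closure of $k_0$ in $\kappa(v_0)$. The ring $\cO'/\pi$ has length $\epsilon$, and it is flat over the local artinian ring $k_S\otimes_{k_0}k$. So the latter has length at most $\epsilon$, and its residue field embeds in $\kappa(v)$. We conclude that
$$
\sdeg(S/k_0)\le\sdeg(v/k)/t.
$$
Part (1) now follows from Theorem \ref{thm:perfect}.

For (2), let $q_0$ be the least power of $p$ with $q_0\ge1/t$. Iterating $\psi$ does not increase $A_\psi(v)$, so we may assume $q\ge q_0$. Then $\psi_0(f)=\psi(f^{q/q_0})$ is a splitting of level $q_0$. It preserves the same structure sheaves as $\psi$, so it is global. From \eqref{eq:A} we get
$$
(q_0-1)A_{\psi_0}(v)\le q_0(1-1/q)A_\psi(v)<q_0(1-t)\le q_0-1.
$$
So Theorem \ref{thm:perfect} applies to $\psi_0$, whose level depends only on $t$ and $p$.
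\end{proof}

For an important class of log Calabi--Yau pairs the splitting assumption is automatic. Let $B\ge 0$ be a $\bQ$-divisor with $K_X+B\sim_\bQ0$. We say that $(X,B)$ has \emph{maximal intersection} if some normal birational model $Y$ has a regular closed point $y$, with $\kappa(y)$ separable over $k_0$, near which the crepant boundary is the divisor $x_1\cdots x_d=0$ for a regular system of parameters $x_1,\dots,x_d$.

\begin{corollary}\label{cor:maximal}
Let $k_0$ and $X$ be as in Theorem \ref{thm:main}. Suppose that $(X,B)$ has maximal intersection, and that $n(K_X+B)\sim0$ for some $n$ prime to $p$. Then the bounds of Theorem \ref{thm:main} hold for $(X,B)$.
\end{corollary}

\begin{proof}
We check that the pair is globally $F$-split, by the usual criterion of Mehta and Ramanathan (see \cite[Section 1.3]{BK}). Choose $q\equiv1\pmod n$ and a $q^{-1}$-linear map $\varphi$ with $B_\varphi=B$. Then $\varphi(k_0)\subseteq k_0$.

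The $x_i$, together with a $p$-basis of $k_0$, form a $p$-basis $x'$ of $\cO_{Y,y}$, and $\varphi=\varphi_{x'}(u\,\cdot)$ for a unit $u$ of this ring. So $\varphi$ induces a non-zero map on $\kappa(y)$. By separability, $k_0$ spans $\kappa(y)$ over $\kappa(y)^q$, and hence $\varphi(a)\ne0$ for some $a\in k_0$. The map $\varphi(a\varphi(a)^{-q}\,\cdot)$ is a splitting with boundary $B$.
\end{proof}

\begin{remark}[Fibrations and centers]
Let $(X,B)\to Z$ be a log Calabi--Yau fibration over a perfect field, whose generic fiber is globally $F$-split. Taking $k_0$ to be the function field of $Z$, we obtain bounds for the Stein degree over $Z$ of the normalized horizontal components of $B$. They involve only the relative dimension.

The function field of the center of $S$ embeds in that of $S$. So the same bounds hold for centers. For example, on a globally $F$-split pair with $K_X+B$ $\bR$-Cartier, a log canonical center has at most $N(d)$ geometric components, and it has degree at most $N(d)$ if it is a closed point.
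\end{remark}

\begin{remark}[Size of the bound]
Our proof gives no explicit value for $N(d)$, but this number must grow quickly. Let $G\subseteq\mathrm{GL}_d(\bZ)$ be a finite group. Choose a smooth projective $G$-invariant fan having a ray with trivial stabilizer, and twist the toric pair by a Galois extension of $F$-finite fields with group $G$. Corollary \ref{cor:maximal} applies to the resulting pair, and the ray gives a boundary component of Stein degree $|G|$. Thus Theorem \ref{thm:main} contains Minkowski's boundedness theorem, and $N(d)\ge2^dd!$.
\end{remark}

\end{document}
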